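\documentclass[12pt,technote,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Bent Partitions, Balanced Boolean Functions and Global Avalanche Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The absolute indicator $\Delta_f$ and the sum-of-squares indicator $\sigma_f$ measure the autocorrelation of a Boolean function $f$ in $n$ variables. How small they can be for balanced $f$ has been open since Zhang and Zheng introduced them in 1995. The known general lower bounds are $\Delta_f\geq 8$ and $\sigma_f\geq 2^{2n}+2^{n+3}$, while the bounds on $\Delta_f$ for the known infinite families have order $2^{n/2}$. In this paper, we determine the order of magnitude of both minima for even $n$. Using the spread partition, we prove that every balanced function satisfies $\Delta_f>2^{n/4}$ and $\sigma_f>2^{2n}+2^{3n/2}$. We give explicit balanced functions with $\Delta_f\leq 12\cdot 2^{n/4}+8$ and nonlinearity at least $2^{n-1}-2^{n/2-1}-3\cdot 2^{n/4}$. The two minima are therefore $\Theta(2^{n/4})$ and $2^{2n}+\Theta(2^{3n/2})$. For odd $n$, the conjecture $\Delta_f\geq 2^{(n+1)/2}$ of Zhang and Zheng was known to fail in a few dimensions. By two secondary constructions based on vectorial dual-bent functions, we show that it fails for every odd $n\geq 29$, and that there are $1$-resilient functions with $\Delta_f=o(2^{n/2})$ and asymptotically optimal nonlinearity.
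\end{abstract}

\section{Introduction}
\label{sec:1}
The bent functions of Rothaus \cite{Rothaus} are the Boolean functions whose autocorrelation vanishes at every nonzero shift. They are never balanced, and most cryptographic applications require balanced functions. In 1995, Zhang and Zheng \cite{ZZ} proposed two measures of autocorrelation, the absolute indicator $\Delta_f$ and the sum-of-squares indicator $\sigma_f$, which together are called the global avalanche characteristics of $f$. Let $\Delta(n)$ and $\sigma(n)$ be their minima over all balanced functions in $n$ variables. Even the orders of magnitude of $\Delta(n)$ and $\sigma(n)-2^{2n}$ have remained unknown. For background, see the book \cite{Carlet}.

In \cite{SLCS}, Son \emph{et al.} proved that $\Delta(n)\geq 8$ and $\sigma(n)\geq 2^{2n}+2^{n+3}$ for $n\geq 3$. Whether the second bound can be attained is stated as an open problem in \cite{ZWWD}. Zhang and Zheng conjectured the much stronger bound $\Delta(n)\geq 2^{\lfloor (n+1)/2\rfloor}$. Counterexamples were found by computer for $n=15$ \cite{MS}, $n=21$ \cite{GKM} and $n=9,10,11$ \cite{KMY}. In \cite{TM}, Tang and Maitra gave the first infinite family of counterexamples, with $\Delta_f<2^{n/2}-2^{(n+6)/4}$ for $n\equiv 2 \pmod 4$, $n\geq 46$. Further families for even $n$, including $1$-resilient ones, were given in \cite{KMT,TKMM}. To the best of our knowledge, all bounds on $\Delta_f$ proved for infinite families have order $2^{n/2}$, no infinite family of counterexamples is known for odd $n$, and no unbounded lower bound on $\Delta(n)$ is known.

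Vectorial dual-bent functions were introduced by \c{C}e\c{s}melio\u{g}lu \emph{et al.} \cite{CMP}. Bent partitions, whose prototype is the spread used by Dillon \cite{Dillon}, were studied by Anbar and Meidl \cite{AM}. In \cite{WFW}, Wang, Fu and Wei related the two notions. Their key observation is that when the duals of the components of a vectorial bent function depend linearly on the component, the character sums of its preimage sets are given by the preimage sets of the dual. Consequently, the Fourier transform of a function that is constant on the cells of the partition, with values summing to zero, takes the same values on the dual cells. They applied this to partial difference sets. Since the autocorrelation is the Fourier transform of the squared Walsh spectrum, the same observation can be used to control $\Delta_f$.

In this paper, we settle the order of magnitude of both minima for even $n$ by proving
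\begin{equation*}
2^{n/4}<\Delta(n)\leq 12\cdot 2^{n/4}+8,\qquad 2^{3n/2}<\sigma(n)-2^{2n}\leq 5\cdot 2^{3n/2}+2^{n+2}.
\end{equation*}
The last inequality comes from a known construction, and the other three are new. The lower bounds hold because a single zero of the Walsh spectrum forces a deviation from flatness on every cell of a spread. For odd $n$, we use the observation of \cite{WFW} to turn a function with a nearly flat Walsh spectrum into a function with uniformly small autocorrelation, and to carry a function to all large dimensions without changing $\Delta_f/2^{n/2}$. Together with an adaptation of a construction of Schmidt \cite{Schmidt}, this gives $\Delta(n)=o(2^{n/2})$. We also obtain that the conjecture of Zhang and Zheng fails for every $n\geq 28$. We do not determine the best constants for even $n$, or the order of $\Delta(n)$ for odd $n$.

Section II collects the definitions and the known results that we need. Section III proves the lower bounds. Section IV gives the matching constructions for even $n$. Section V contains the two secondary constructions and the results for odd $n$. Section VI concludes the paper.

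\section{Preliminaries}
\label{sec:2}
The following notation is used in all sections.
\begin{itemize}
\item $V_n$ is an $n$-dimensional vector space over $\F_2$ with a non-degenerate inner product $\langle\cdot,\cdot\rangle$.
\item $\Tr$ is the absolute trace of the field $\F_{2^k}$ under consideration, and $\chi(x)=(-1)^{\Tr(x)}$. We put $0^{-1}=0$.
\item On $\F_{2^k}$ we take $\langle a,b\rangle=\Tr(ab)$. On a direct product we take the sum of the inner products of the factors.
\item For $A\subseteq V_n$, $\delta_A$ is the indicator function of $A$, and $\chi_u(A)=\sum_{x\in A}(-1)^{\langle u,x\rangle}$.
\end{itemize}

\subsection{Global avalanche characteristics}
The \textit{Walsh transform} and the \textit{autocorrelation} of $f:V_n\rightarrow\F_2$ are
\begin{equation*}
W_f(u)=\sum_{x\in V_n}(-1)^{f(x)+\langle u,x\rangle},\qquad C_f(a)=\sum_{x\in V_n}(-1)^{f(x)+f(x+a)}.
\end{equation*}
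The \textit{nonlinearity} of $f$ is $N_f=2^{n-1}-\frac12\max_u|W_f(u)|$. The function $f$ is \textit{balanced} if $W_f(0)=0$. A function on $\F_2^n$ is \textit{$1$-resilient} if $W_f(u)=0$ for all $u$ of Hamming weight at most $1$.

\begin{definition}[\cite{ZZ}]
The \textit{absolute indicator} and the \textit{sum-of-squares indicator} of $f$ are
$\Delta_f=\max_{a\neq 0}|C_f(a)|$ and $\sigma_f=\sum_{a\in V_n}C_f(a)^2$.
\end{definition}

We measure the deviation of the spectrum from flatness by
\begin{equation*}
e_f(u)=2^{-n}W_f(u)^2-1.
\end{equation*}
The standard identity $C_f(a)=2^{-n}\sum_u W_f(u)^2(-1)^{\langle a,u\rangle}$ gives
\begin{equation}\label{eq:auto}
\sum_{u\in V_n}e_f(u)(-1)^{\langle a,u\rangle}=
\begin{cases}
C_f(a), & \text{if } a\neq 0,\\
0, & \text{if } a=0.
\end{cases}
\end{equation}
By (\ref{eq:auto}) and Parseval's identity,
\begin{equation}\label{eq:sigma}
\sigma_f-2^{2n}=2^n\sum_{u\in V_n}e_f(u)^2\leq (2^n-1)\Delta_f^2.
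\end{equation}

Adding a linear function to $f$ translates $W_f$, and an invertible linear substitution in $f$ induces one in $W_f$. Neither operation changes $\Delta_f$, $\sigma_f$ or $N_f$, and we call functions related by these operations \textit{equivalent}. If $W_f$ has a zero, then $f$ is equivalent to a balanced function. If the zeros of $W_f$ are contained in no affine hyperplane, then $n+1$ of them are affinely independent, so $f$ is equivalent to a $1$-resilient function.

\subsection{Vectorial dual-bent functions and bent partitions}
A function $f:V_{2m}\rightarrow\F_2$ is \textit{bent} if $W_f(u)=2^m(-1)^{f^*(u)}$ for a Boolean function $f^*$. The \textit{dual} $f^*$ is again bent. The \textit{components} of $F:V_{2m}\rightarrow V_s$ are $F_c=\langle c,F\rangle$, $c\neq 0$. We use the binary case of a condition from \cite{WFW}.

\textbf{Condition A}: All components of $F:V_{2m}\rightarrow V_s$ are bent, and there is $F^*:V_{2m}\rightarrow V_s$ with $(F_c)^*=(F^*)_c$ for all $c\neq 0$.

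By Theorem 1 of \cite{WFW}, the preimage sets of such an $F$ form a \textit{bent partition}, which means that the union of any half of them is the support of a bent function. The next proposition restates the part of Lemma 1 of \cite{WFW} that we need.

\begin{proposition}[\cite{WFW}]\label{prop:key}
Let $F:V_{2m}\rightarrow V_s$ satisfy Condition A, and let $\varphi:V_s\rightarrow\mathbb{R}$ satisfy $\sum_{i\in V_s}\varphi(i)=0$. Then for all $v\in V_{2m}$,
\begin{equation*}
\sum_{y\in V_{2m}}\varphi(F(y))(-1)^{\langle v,y\rangle}=2^m\varphi(F^*(v)).
\end{equation*}
\end{proposition}

\begin{proof}
For $\varphi(i)=(-1)^{\langle c,i\rangle}$ with $c\neq 0$, this is Condition A. These characters span the functions with sum zero.
\end{proof}

For $\beta\in\F_{2^m}^*$, summing first over $y_1$ gives
\begin{equation*}
\sum_{y_1,y_2\in\F_{2^m}}\chi(\beta y_1y_2^{-1}+v_1y_1+v_2y_2)=2^m\chi(\beta v_2v_1^{-1}).
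\end{equation*}
Hence, for $s\leq m$ and any surjective $\F_2$-linear map $L:\F_{2^m}\rightarrow V_s$, Condition A holds for
\begin{equation}\label{eq:spread}
F(y_1,y_2)=L(y_1y_2^{-1}),\qquad F^*(v_1,v_2)=L(v_2v_1^{-1}).
\end{equation}
These functions come from the \textit{spread} formed by the $2^m+1$ one-dimensional $\F_{2^m}$-subspaces of $\F_{2^m}\times\F_{2^m}$ \cite{Dillon}. Each nonzero vector lies in exactly one member of the spread.

\subsection{Character sums and discrepancy}
We quote three published results. The last two are used only in Section V.

\begin{proposition}[Weil, see Theorem 5.38 of \cite{LN}]\label{prop:weil}
If $g\in\F_{2^k}[t]$ has odd degree $d$, then $|\sum_{t\in\F_{2^k}}\chi(g(t))|\leq (d-1)2^{k/2}$.
\end{proposition}

For a multiplicative character $\psi$ of $\F_{2^k}$, let $G(\psi)=\sum_{x\neq 0}\psi(x)\chi(x)$.

\begin{proposition}[\cite{Schmidt}, Lemma 7 and Theorem 2 of the arXiv version]\label{prop:schmidt}
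Let $\eta>0$.

(1) Let $v>1$ be a power of $7$. There are infinitely many odd $k$ such that $v\mid 2^k-1$ and $|2^{-k/2}G(\psi)-1|\leq\eta$ for all nontrivial multiplicative characters $\psi$ of $\F_{2^k}$ of order dividing $v$.

(2) For every sufficiently large $k$, there is a balanced function $h:V_k\rightarrow\F_2$ with $e_h(u)\leq\eta$ for all $u$.
\end{proposition}

\begin{proposition}[\cite{Spencer}]\label{prop:spencer}
There is an absolute constant $K$ with the following property. If $1\leq l\leq N$ and $M$ is an $N\times l$ matrix with entries in $[-1,1]$, then there is $\xi\in\{\pm1\}^l$ with $\|M\xi\|_\infty\leq K\sqrt{l\ln(4N/l)}$.
\end{proposition}

\section{Lower bounds on the two indicators from the spread partition}
\label{sec:3}
In this section, $n=2m\geq 2$ and $q=2^m$. We begin with a lemma on a single member of the spread. Its parity argument resembles the one behind Nyberg's bound on the output dimension of a vectorial bent function \cite{Nyberg}.

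\begin{lemma}\label{lem:cell}
Let $f:V_n\rightarrow\F_2$ be balanced, and let $U$ be an $m$-dimensional subspace of $V_n$. Then
\begin{equation*}
\sum_{u\in U\setminus\{0\}}e_f(u)^2\geq 1.
\end{equation*}
\end{lemma}

\begin{proof}
Since $W_f(0)=0$, the Poisson summation formula gives, for every $x\in V_n$,
\begin{equation}\label{eq:poisson}
\sum_{u\in U\setminus\{0\}}q^{-1}W_f(u)(-1)^{\langle u,x\rangle}=\sum_{y\in x+U^\perp}(-1)^{f(y)}.
\end{equation}
The right-hand side is a sum of $q$ signs, so it is even. For $u\in U\setminus\{0\}$, write
\begin{equation*}
q^{-1}W_f(u)=\omega(u)+d(u),
\end{equation*}
where $\omega(u)=1$ if $W_f(u)\geq 0$ and $\omega(u)=-1$ otherwise. The number $\sum_{u\in U\setminus\{0\}}\omega(u)(-1)^{\langle u,x\rangle}$ is a sum of $q-1$ signs, so it is odd. By (\ref{eq:poisson}),
\begin{equation*}
D(x)=\sum_{u\in U\setminus\{0\}}d(u)(-1)^{\langle u,x\rangle}
\end{equation*}
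is an odd integer for every $x$. Orthogonality of characters now gives
\begin{equation*}
\sum_{u\in U\setminus\{0\}}d(u)^2=2^{-n}\sum_{x\in V_n}D(x)^2\geq 1.
\end{equation*}
Finally, $|d(u)|=\big|q^{-1}|W_f(u)|-1\big|$, so $|e_f(u)|=|d(u)|\,(q^{-1}|W_f(u)|+1)\geq|d(u)|$.
\end{proof}

Summing over the spread gives the lower bounds.

\begin{theorem}\label{thm:lower}
Let $n$ be even and let $f:V_n\rightarrow\F_2$ be balanced. Then
\begin{equation*}
\sigma_f\geq 2^{2n}+2^{3n/2}+2^{n+1}\qquad\text{and}\qquad\Delta_f>2^{n/4}.
\end{equation*}
\end{theorem}

\begin{proof}
Identify $V_n$ with $\F_q\times\F_q$ as a vector space, and apply Lemma \ref{lem:cell} to each of the $q+1$ members of the spread. Since also $e_f(0)=-1$, we have $\sum_{u\in V_n}e_f(u)^2\geq q+2$. By (\ref{eq:sigma}), $\sigma_f-2^{2n}\geq q^2(q+2)$ and $\Delta_f^2\geq q^2(q+2)/(q^2-1)>q$.
\end{proof}

\begin{remark}
For $n\geq 6$ we have $2^{3n/2}+2^{n+1}>2^{n+3}$. Thus the bound of \cite{SLCS} is not attained for any even $n\geq 6$, which answers the question stated in \cite{ZWWD} for these $n$.
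\end{remark}

\section{Constructing balanced functions with indicators of optimal order}
\label{sec:4}
A bent function in $2m$ variables becomes balanced when $2^{m-1}$ suitable values are changed. This approach is well established, see \cite{ZZ,Dobbertin,MMR}, and the classical constructions change values inside a subspace. We change them along a curve, so that the changed set has small character sums and few repeated differences.

\begin{theorem}\label{thm:upper}
Let $n=2m\geq 2$, and let $\gamma\in\F_{2^m}$ satisfy $\Tr(1+\gamma)=1$. Put
\begin{equation*}
S=\{(t^2,\,t^3+\gamma): t\in\F_{2^m},\ \Tr(t^5+\gamma t^2)=0\},
\end{equation*}
and define $f:\F_{2^m}\times\F_{2^m}\rightarrow\F_2$ by $f(x,y)=\Tr(xy)+\delta_S(x,y)$. Then $f$ is balanced,
\begin{equation*}
\Delta_f\leq 12\cdot 2^{n/4}+8,\qquad\text{and}\qquad N_f\geq 2^{n-1}-2^{n/2-1}-3\cdot 2^{n/4}.
\end{equation*}
\end{theorem}

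\begin{proof}
Let $q=2^m$. Replacing $t$ by $t+1$ changes $\Tr(t^5+\gamma t^2)$ by $\Tr(t^4+t+1+\gamma)=1$. Since $t\mapsto t^2$ is injective, $|S|=q/2$. For any $(u,v)$,
\begin{equation*}
\chi_{(u,v)}(S)=\frac{\chi(\gamma v)}{2}\Big(\sum_{t\in\F_q}\chi(vt^3+ut^2)+\sum_{t\in\F_q}\chi(t^5+vt^3+(u+\gamma)t^2)\Big).
\end{equation*}
By Proposition \ref{prop:weil}, the second sum has absolute value at most $4\sqrt q$, and the first has absolute value at most $2\sqrt q$ if $v\neq 0$. The first sum is zero if $v=0$ and $u\neq 0$. Therefore
\begin{equation}\label{eq:S1}
|\chi_{(u,v)}(S)|\leq 3\sqrt q\quad\text{for }(u,v)\neq(0,0).
\end{equation}

Next let $(a,b)\neq(0,0)$, and write $a=\alpha^2$. A point of $S\cap(S+(a,b))$ with parameter $t$ satisfies $t^3+(t+\alpha)^3=b$. This equation has no solution if $\alpha=0$, and it is quadratic in $t$ otherwise. Hence
\begin{equation}\label{eq:S2}
|S\cap(S+(a,b))|\leq 2.
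\end{equation}

On $S$ we have $\Tr(xy)=\Tr(t^5+\gamma t^2)=0$, so $(-1)^{f(x,y)}=\chi(xy)-2\delta_S(x,y)$. It follows that
\begin{equation*}
W_f(u,v)=q\chi(uv)-2\chi_{(u,v)}(S).
\end{equation*}
Thus $W_f(0,0)=0$, and (\ref{eq:S1}) gives $|W_f(u,v)|\leq q+6\sqrt q$, which is the bound on $N_f$. The autocorrelation of $\Tr(xy)$ vanishes at $(a,b)\neq(0,0)$, so
\begin{equation*}
\begin{split}
C_f(a,b)&=-4\sum_{(x,y)\in S}\chi((x+a)(y+b))+4|S\cap(S+(a,b))|\\
&=-4\chi(ab)\chi_{(b,a)}(S)+4|S\cap(S+(a,b))|.
\end{split}
\end{equation*}
By (\ref{eq:S1}) and (\ref{eq:S2}), $|C_f(a,b)|\leq 12\sqrt q+8$.
\end{proof}

\begin{example}
Let $n=50$, so that we may take $\gamma=0$. The bound of \cite{TM} is $\Delta_f<33538048$. The function of Theorem \ref{thm:upper} has $\Delta_f\leq 69519$, and by Theorem \ref{thm:lower} every balanced function has $\Delta_f>5792$.
\end{example}

Theorem \ref{thm:upper} and (\ref{eq:sigma}) already show that the bound on $\sigma_f$ in Theorem \ref{thm:lower} has the right order. Dobbertin's construction \cite{Dobbertin} gives a better constant. Estimates of this kind are known \cite{ZZ,TZT}, and we include the computation for completeness.

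\begin{proposition}\label{prop:dob}
For even $n$, $\sigma(n)\leq 2^{2n}+5\cdot 2^{3n/2}+2^{n+2}$.
\end{proposition}

\begin{proof}
Let $n=2m$ and $q=2^m$. Let $h$ be a function on $\F_q$ which, in some coordinates, is the direct sum of a bent function and a nonzero linear function in one or two variables. Then $h$ is balanced and $W_h(u)^2\leq 4q$, so $\sum_uW_h(u)^4\leq 4q^3$. Put $f(x,y)=\Tr(xy)$ for $y\neq 0$ and $f(x,0)=h(x)$. Then $W_f(0,v)=0$, and $W_f(u,v)=q\chi(uv)+W_h(u)$ for $u\neq 0$. Hence $f$ is balanced and
\begin{equation*}
\sigma_f=q^{-2}\sum_{u,v}W_f(u,v)^4=q^{-1}\sum_{u\neq 0}\big(q^4+6q^2W_h(u)^2+W_h(u)^4\big)\leq q^4+5q^3+4q^2.\qedhere
\end{equation*}
\end{proof}

Theorems \ref{thm:lower} and \ref{thm:upper} and Proposition \ref{prop:dob} together give our main result for even $n$.

\begin{theorem}\label{thm:even}
For every even positive integer $n$,
\begin{equation*}
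2^{n/4}<\Delta(n)\leq 12\cdot 2^{n/4}+8,\qquad 2^{3n/2}+2^{n+1}\leq\sigma(n)-2^{2n}\leq 5\cdot 2^{3n/2}+2^{n+2}.
\end{equation*}
In particular, $\Delta(n)<2^{n/2}$ for all even $n\geq 16$.
\end{theorem}

\section{Constructing functions with small absolute indicator from vectorial dual-bent functions}
\label{sec:5}
We now turn to odd $n$, where no bent function is available as a starting point. The usual way to add $2m$ variables is to take the direct sum with a bent function. That operation multiplies the absolute indicator by $2^{2m}$, so it does not extend the known counterexamples to an infinite family. The following construction multiplies it only by $2^m$. As in Theorem 4 of \cite{WFW}, the cell containing the new variables selects a function of the old ones.

\begin{theorem}\label{thm:lift}
Let $h:V_k\rightarrow\F_2$, and let $m\geq k+1$. Let $(P,Q):V_{2m}\rightarrow V_k\times\F_2$ satisfy Condition A, for instance as in (\ref{eq:spread}). Define $f:V_k\times V_{2m}\rightarrow\F_2$ by
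\begin{equation*}
f(x,y)=h(x)+\langle x,P(y)\rangle+Q(y).
\end{equation*}
Then $\Delta_f=2^m\Delta_h$ and $\max|W_f|=2^m\max|W_h|$. If $W_h$ has a zero, then $f$ is equivalent to a $1$-resilient function.
\end{theorem}

\begin{proof}
Let $(P^*,Q^*)$ be the dual in Condition A. For each $x$, the function $\langle x,P\rangle+Q$ is the component indexed by $(x,1)\neq 0$, so its dual is $\langle x,P^*\rangle+Q^*$. Summing first over $y$ gives
\begin{equation}\label{eq:lift}
W_f(u,v)=2^m(-1)^{Q^*(v)}W_h(u+P^*(v)).
\end{equation}
This proves the claim on $\max|W_f|$ and shows that $e_f(u,v)=e_h(u+P^*(v))$. By (\ref{eq:auto}), for $(a,b)\neq(0,0)$,
\begin{equation*}
C_f(a,b)=\Big(\sum_{u\in V_k}e_h(u)(-1)^{\langle a,u\rangle}\Big)\Big(\sum_{v\in V_{2m}}(-1)^{\langle a,P^*(v)\rangle+\langle b,v\rangle}\Big).
\end{equation*}
If $a=0$, the first factor is zero. If $a\neq 0$, the first factor is $C_h(a)$, and the second is $\pm2^m$ because $\langle a,P^*\rangle$ is bent. Hence $\Delta_f=2^m\Delta_h$.

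If $W_h(u_0)=0$, then by (\ref{eq:lift}), $W_f$ vanishes at $(u_0+P^*(v),v)$ for all $v$. For $(a,b)\neq(0,0)$, the function $\langle a,P^*(v)\rangle+\langle b,v\rangle$ is bent or nonzero linear, so it is not constant. Thus these zeros lie in no affine hyperplane.
\end{proof}

\begin{corollary}\label{cor:29}
(1) For every odd $n\geq 29$, there is a $1$-resilient function in $n$ variables with $\Delta_f\leq\frac34\cdot 2^{(n+1)/2}$.

(2) For even $n\geq 8$, there are $1$-resilient functions in $n$ variables with $\Delta_f=O(2^{5n/12})$.
\end{corollary}

\begin{proof}
For (1), apply Theorem \ref{thm:lift} with $m=(n-9)/2\geq 10$ to the balanced function in $9$ variables with absolute indicator $24$ found in \cite{KMY}. For (2), let $k$ be the largest even integer with $3k+2\leq n$, and apply Theorem \ref{thm:lift} to the function of Theorem \ref{thm:upper} in $k$ variables. This gives $\Delta_f=O(2^{n/2-k/4})$.
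\end{proof}

Our remaining aim is to replace $\frac34$ by an arbitrarily small constant. Small values of $|e_h|$ make $2^{-k/2}C_h$ small in mean square over the nonzero shifts, but need not make it small at every shift. The next construction arranges the values of $e_h$ on the cells of a bent partition, where Proposition \ref{prop:key} gives a pointwise bound.

\begin{theorem}\label{thm:flatten}
Let $h,h_0:\F_{2^k}\rightarrow\F_2$, and put $h_z(x)=h(zx)$ for $z\in\F_{2^k}^*$. Let $n=3k+k2^{k+1}$. Consider variables $x,y,y'\in\F_{2^k}$ and $t_i,t_i'\in\F_{2^k}$, where the index $i$ runs through $\F_{2^k}$. Define a function in $n$ binary variables by
\begin{equation*}
f(x,y,y',t,t')=h_{t_x}(x)+\Tr\Big(x(t_x')^3+yt_x+y't_x'+\sum_{i\neq x}\frac{(t_i+t_x)(t_i'+t_x')}{i+x}\Big).
\end{equation*}
Then the values of $e_f$ are exactly the values of $e_h$ and $e_{h_0}$, and
\begin{equation*}
\Delta_f\leq 2^{n/2+1}\big(\max|e_h|+2^{-k}\Delta_{h_0}\big).
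\end{equation*}
\end{theorem}

\begin{proof}
We first compute $W_f(u,z,z',s,s')$. Fix $x$. The sum over $y,y'$ gives a factor $2^{2k}$ and forces $t_x=z$ and $t_x'=z'$. For each $i\neq x$, the sum over $t_i,t_i'$ is then
\begin{equation}\label{eq:block}
\sum_{t_i,t_i'}\chi\Big(\frac{(t_i+z)(t_i'+z')}{i+x}+s_it_i+s_i't_i'\Big)=2^k\chi\big(s_iz+s_i'z'+(i+x)s_is_i'\big).
\end{equation}
The index $i=x$ contributes $\chi(s_xz+s_x'z')$, which is the right-hand side of (\ref{eq:block}) without the factor $2^k$. Put
\begin{equation*}
\tau=\tau(z',s,s')=(z')^3+\sum_{i\in\F_{2^k}}s_is_i'.
\end{equation*}
Multiplying the contributions and summing over $x$, we obtain
\begin{equation*}
W_f(u,z,z',s,s')=2^{k+k2^k}\chi\Big(\sum_i(s_iz+s_i'z'+is_is_i')\Big)W_{h_z}(u+\tau).
\end{equation*}
Since $k+k2^k=(n-k)/2$, this gives
\begin{equation}\label{eq:ef}
e_f(u,z,z',s,s')=e_{h_z}(u+\tau).
\end{equation}
For $z\neq 0$ we have $e_{h_z}(u)=e_h(uz^{-1})$, so the first assertion follows.

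Now let $(a,b,b',c,c')$ be a nonzero shift. By (\ref{eq:auto}), (\ref{eq:ef}) and the substitution $u\mapsto u+\tau$, we have $C_f(a,b,b',c,c')=AB$, where
\begin{equation*}
A=\sum_{u,z}e_{h_z}(u)\chi(au+bz),\qquad B=\sum_{z',s,s'}\chi\Big(a\tau+b'z'+\sum_i(c_is_i+c_i's_i')\Big).
\end{equation*}
If $a=0$, then $A=0$ by (\ref{eq:auto}). Let $a\neq 0$. The sum $B$ is the product of $\sum_{z'}\chi(a(z')^3+b'z')$ and $2^k$ sums of absolute value $2^k$. By Proposition \ref{prop:weil},
\begin{equation*}
|B|\leq 2\cdot 2^{k/2+k2^k}=2^{n/2-k+1}.
\end{equation*}
The terms of $A$ with $z=0$ add up to $C_{h_0}(a)$. Since $\sum_ue_h(0)\chi(au)=0$, the remaining terms add up to $\sum_{u,z}e_h(uz^{-1})\chi(au+bz)$, with $z=0$ included. By (\ref{eq:auto}), $e_h$ has sum zero. Proposition \ref{prop:key}, applied with $\varphi=e_h$ and $F(u,z)=uz^{-1}$, therefore gives
\begin{equation*}
A=2^ke_h(ba^{-1})+C_{h_0}(a).
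\end{equation*}
The bound on $\Delta_f$ follows.
\end{proof}

To apply Theorem \ref{thm:flatten} for odd $k$, we need $h$ with $|e_h|$ small everywhere. Proposition \ref{prop:schmidt}(2) bounds $e_h$ only from above. We obtain a two-sided bound by modifying the combination of cyclotomy and discrepancy used in \cite{Schmidt}. The first step is a standard halving argument.

\begin{lemma}\label{lem:round}
For every $\eta>0$ there is $\rho_0>0$ with the following property. For all $k$, all $D\subseteq V_k$ and all $0<\rho<\rho_0$, there is $E\subseteq D$ such that $|\chi_u(E)-\rho\chi_u(D)|\leq\eta2^{k/2}$ for all $u\in V_k$.
\end{lemma}

\begin{proof}
Let $N=2^k$ and $D_0=D$. Suppose that $|D_{i-1}|\leq 2^{1-i}N$. Apply Proposition \ref{prop:spencer} to the matrix $((-1)^{\langle u,x\rangle})_{u\in V_k,x\in D_{i-1}}$. As $l\ln(4N/l)$ increases on $(0,N]$, we get a partition $D_{i-1}=D_i\cup E_i$ with $|D_i|\leq|E_i|$ and
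\begin{equation*}
|\chi_u(D_i)-\chi_u(E_i)|\leq 2K\sqrt{i2^{-i}N}\quad\text{for all }u.
\end{equation*}
If $D_{i-1}$ is empty, take both parts empty. Each of $\chi_u(D_i)$ and $\chi_u(E_i)$ differs from $\frac12\chi_u(D_{i-1})$ by at most $K\sqrt{i2^{-i}N}$. By induction,
\begin{equation*}
|\chi_u(E_i)-2^{-i}\chi_u(D)|\leq\sum_{j=1}^i2^{j-i}K\sqrt{j2^{-j}N}\leq 4K\sqrt{i2^{-i}N}.
\end{equation*}
Choose $i_0\geq 1$ with $4K\sum_{i>i_0}\sqrt{i2^{-i}}\leq\eta$, and put $\rho_0=2^{-i_0}$. Any $0<\rho<\rho_0$ has a binary expansion $\rho=\sum_{i\in I}2^{-i}$ in which all $i\in I$ exceed $i_0$. The sets $E_i$ are pairwise disjoint, so $E=\bigcup_{i\in I}E_i$ has the required property.
\end{proof}

\begin{lemma}\label{lem:flat}
For every $\varepsilon>0$ there are infinitely many odd $k$ for which some $h:\F_{2^k}\rightarrow\F_2$ satisfies $|e_h(u)|\leq\varepsilon$ for all $u$.
\end{lemma}

\begin{proof}
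Fix $0<\eta<1$, and take $\rho_0$ from Lemma \ref{lem:round}. Let $v$ be a power of $7$ with $2/v<\min(\rho_0,\eta)$. Let $k$ be any odd integer given by Proposition \ref{prop:schmidt}(1) with $\eta/v$ in place of $\eta$, and large enough that $N=2^k\geq v^2$. Let $D$ be a union of $(v+1)/2$ cosets of the subgroup of index $v$ in $\F_N^*$, and put $\theta=(v+1)/(2v)$. On $\F_N^*$ we can write
\begin{equation*}
\delta_D=\theta+\sum_\psi d_\psi\psi,\qquad|d_\psi|\leq 1,
\end{equation*}
where $\psi$ runs through the $v-1$ nontrivial characters of order dividing $v$. For $u\neq 0$, this gives $\chi_u(D)=-\theta+\sum_\psi d_\psi\psi(u^{-1})G(\psi)$. Hence
\begin{equation*}
\big|\chi_u(D)-\sqrt N(\delta_D(u^{-1})-\theta)\big|\leq 1+\eta\sqrt N\leq 2\eta\sqrt N.
\end{equation*}
Since $2|\delta_D(u^{-1})-\theta|=1\pm1/v$, we obtain
\begin{equation}\label{eq:D}
\big|2|\chi_u(D)|-\sqrt N\big|\leq 5\eta\sqrt N\quad\text{for }u\neq 0.
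\end{equation}

Define $\rho$ by $N-2(1-\rho)|D|=\sqrt N$. As $|D|=\theta(N-1)$,
\begin{equation*}
1-\rho=\frac{\sqrt N}{\sqrt N+1}\cdot\frac{v}{v+1},
\end{equation*}
so $0<\rho\leq 2/v$. Take $E\subseteq D$ from Lemma \ref{lem:round}, and let $h=\delta_{D\setminus E}$. Then
\begin{equation*}
W_h(u)=N\delta_{\{0\}}(u)-2(1-\rho)\chi_u(D)+2\big(\chi_u(E)-\rho\chi_u(D)\big).
\end{equation*}
The last term has absolute value at most $2\eta\sqrt N$. By the choice of $\rho$ when $u=0$, and by (\ref{eq:D}) and $\rho<\eta$ when $u\neq 0$, we have $\big||W_h(u)|-\sqrt N\big|\leq 8\eta\sqrt N$ for all $u$. Thus $|e_h(u)|\leq 8\eta(2+8\eta)$, which is at most $\varepsilon$ for small $\eta$.
\end{proof}

We can now prove our main result for odd $n$.

\begin{theorem}\label{thm:odd}
Let $\varepsilon>0$. For every sufficiently large odd $n$, there is a $1$-resilient function $f$ in $n$ variables with
\begin{equation*}
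\Delta_f\leq\varepsilon2^{n/2}\qquad\text{and}\qquad N_f\geq 2^{n-1}-(1+\varepsilon)2^{n/2-1}.
\end{equation*}
\end{theorem}

\begin{proof}
Put $\eta=\varepsilon/6$. By Lemma \ref{lem:flat} and Proposition \ref{prop:schmidt}(2), there are an odd $k$ and functions $h,h_0$ on $\F_{2^k}$ such that $|e_h|\leq\eta$, $h_0$ is balanced, and $e_{h_0}\leq\eta$. Since $e_{h_0}$ has sum zero, (\ref{eq:auto}) gives
\begin{equation*}
\Delta_{h_0}\leq\sum_u|e_{h_0}(u)|=2\sum_u\max(e_{h_0}(u),0)\leq 2\eta2^k.
\end{equation*}
Let $g$ be the function of Theorem \ref{thm:flatten}. Its number of variables $n_1=3k+k2^{k+1}$ is odd. It satisfies $\Delta_g\leq 6\eta2^{n_1/2}=\varepsilon2^{n_1/2}$ and $e_g\leq\eta$, so $\max|W_g|\leq(1+\varepsilon)2^{n_1/2}$. Also $e_g$ takes the value $e_{h_0}(0)=-1$, so $W_g$ has a zero. For every odd $n\geq 3n_1+2$, Theorem \ref{thm:lift} applied to $g$ with $m=(n-n_1)/2$ gives the required function.
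\end{proof}

Theorems \ref{thm:even} and \ref{thm:odd} and Corollary \ref{cor:29} have the following consequence for the conjecture of \cite{ZZ}.

\begin{corollary}\label{cor:ZZ}
We have $\Delta(n)<2^{\lfloor(n+1)/2\rfloor}$ for every $n\geq 28$, and $\lim_{n\rightarrow\infty}\Delta(n)/2^{n/2}=0$.
\end{corollary}

\section{Conclusion}
\label{sec:6}
For even $n$, we proved that the least absolute indicator of a balanced Boolean function is $\Theta(2^{n/4})$ and that the least sum-of-squares indicator is $2^{2n}+\Theta(2^{3n/2})$ (Theorems \ref{thm:lower}, \ref{thm:upper} and \ref{thm:even}). From vectorial dual-bent functions we obtained two secondary constructions that control the autocorrelation at every shift (Theorems \ref{thm:lift} and \ref{thm:flatten}). With them we showed that the conjecture of Zhang and Zheng fails for every $n\geq 28$, and by an unbounded factor for both parities of $n$ (Theorem \ref{thm:odd} and Corollary \ref{cor:ZZ}). The best constants in Theorem \ref{thm:even}, and the orders of $\Delta(n)$ and $\sigma(n)-2^{2n}$ for odd $n$, remain open.

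\end{document}
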